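\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Realizable Tableaux with Three Rows]
{The Number of Realizable Young Tableaux with Three Rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A standard Young tableau of shape $m\times n$ is realizable if it records
the order of the sums $x_i+y_j$ for some increasing vectors $x\in\R^n$ and
$y\in\R^m$. For $m=2$ these tableaux are counted by the Catalan numbers. We
prove that for $m=3$ their number is asymptotic to
$5^{5/4}\varphi^{5n+5/2}/(216\sqrt3\,n)$, where $\varphi$ is the golden
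ratio. The proof rests on a bijection, resembling that of Athanasiadis and
Linusson for the Shi arrangement, which leads to the hard hexagon model on
cylinders.
\end{abstract}

\maketitle

\section{Introduction}

Let $x_1<\cdots<x_n$ and $y_1<\cdots<y_m$ be real numbers whose $mn$ sums
$x_i+y_j$ are distinct. Replacing each entry of the matrix $(x_i+y_j)$ by
its rank gives a standard Young tableau with $m$ rows and $n$ columns. The
tableaux obtained in this way are called \textit{realizable}. If $t(m,n)$
denotes their number, then $m!\,n!\,t(m,n)$ is the number of regions of the
arrangement of hyperplanes $x_i+y_k=x_j+y_l$ in $\R^{n+m}$. These regions
appear in Fredman's work on sorting $X+Y$ \cite{Fr} and in Klyachko's work
on the quantum marginal problem \cite{Kl}.

Mallows and Vanderbei \cite{MV} showed that every tableau with two rows is
realizable, so that $t(2,n)$ is a Catalan number, and that this fails for
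three rows. The sequence $t_n:=t(3,n)$ begins
\[ 1,\ 5,\ 36,\ 295,\ 2583,\ 23580,\ 221680. \]
Araujo, Black, Burcroff, Gao, Krueger and McDonough \cite{Ar} took up the
problem of asymptotic enumeration and proved that $t(n,n)=n^{4n+o(n)}$. For
fixed $m$ their bounds leave even the base of the exponential undetermined.
For $m=3$ they place it between $4$ and $7e^2/2\approx25.9$.

We solve the asymptotic enumeration problem for three rows, including the
power of $n$ and the constant. Let $\varphi=(1+\sqrt5)/2$.

\begin{theorem}[Main Theorem]\label{main}
As $n\to\infty$,
\[ t_n\ \sim\ \frac{5^{5/4}\,\varphi^{5/2}}{216\sqrt3}\cdot
\frac{\varphi^{5n}}{n}. \]
\end{theorem}

The coefficients of an algebraic power series cannot be asymptotic to
$C\beta^n/n$ with $C>0$ \cite[Thm.\ D]{Fl}. Hence the two-row and three-row
cases differ in kind.

\begin{corollary}
The series $\sum_n t_nz^n$ is not algebraic.
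\end{corollary}

Our proof uses a bijection resembling that of Athanasiadis and Linusson \cite{AL}
for the Shi and extended Shi arrangements. They draw a region as a
\textit{diagram}, namely the ordered list of the shifted variables $x_i+k$
divided into chains, and recover the diagram from the places where the
chains start. A realizable tableau is such a diagram with unequally spaced
shifts. We slide its chains to the left as far as they will go and record
where they start and which of them touch. The result is a heap of pieces in
the sense of Viennot \cite{Vi}. Other encodings of the regions of
deformations of the braid arrangement are given in \cite{Be,PS}.

For three rows the heaps lead to Baxter's hard hexagon model \cite{Ba}, on
one cylinder for each rational value of $(y_2-y_1)/(y_3-y_1)$. The number
$\varphi^{-5}$ is the known singularity of this model at negative activity
\cite{Jo}. We use the functional equation of Baxter and Pearce \cite{BP},
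with unequal columns as in \cite{DV}, and the integral equations of
Zamolodchikov \cite{Zam} and of Kl\"umper and Pearce \cite{KP}. The
analyticity properties which are usually assumed in this method are proved
below. The only fact about the model which we quote is the star--triangle
relation.

Section 2 gives the bijection and writes $t_n$ as a sum over cylinders.
Section 3 derives the functional equation for one cylinder. Theorem
\ref{main} is proved in Section 4, and Section 5 collects some remarks and
questions.

\section{The bijection}

We may take $y=(0,a,1)$ with $0<a<1$. Let $t_n(a)$ be the number of tableaux
realized with this $y$. Then $n!\,t_n(a)$ is the number of regions of the
arrangement ${\mathcal A}_n(a)$ of hyperplanes
\[ x_i-x_j=0,\ \pm a,\ \pm(1-a),\ \pm1\qquad\text{for }1\le i<j\le n. \]
The \textit{diagram} of a region lists the numbers $x_i$, $x_i+a$, $x_i+1$
in increasing order, the three numbers with index $i$ forming the $i$th
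\textit{chain}.

Throughout, $v=(p,q)$ is a pair of coprime positive integers and $N=p+q$.
For $a=p/N$ we put $R_v(z)=\sum_{n\ge0}t_n(a)z^n$ and rescale by $N$, so
that the hyperplanes become $x_i-x_j=d$ with
$d\in\Delta:=\{0,\pm p,\pm q,\pm N\}$.

Let $G_v$ be the graph on $\Z$ in which two integers are adjacent if they
differ by $p$, $q$ or $N$. A \textit{heap} over a graph is a finite set of
pieces, each with a position in the graph, together with an acyclic
orientation of the pairs of pieces whose positions are equal or adjacent. A
\textit{pyramid} is a heap over $G_v$ with nonnegative positions, all of
whose sources have position $0$.

The points $x\ge0$ in the closure of a region are described by inequalities
$x_i-x_j\ge d$ with $d\in\Z$. This set is closed under coordinatewise minima
and under rounding down. So it has a least point $f$, which is integral.

\begin{definition}
Let $\sigma_v$ send a region to the following object. The $i$th chain
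becomes a piece with position $f_i$. If $f_i-f_j\in\Delta$, there is an
arrow from $j$ to $i$ when $x_i-x_j>f_i-f_j$ holds on the region.
\end{definition}

\begin{theorem}\label{bij}
The map $\sigma_v$ is a bijection from the regions of ${\mathcal A}_n(p/N)$
to the pyramids with pieces labeled $1,\dots,n$. Hence $R_v$ counts
unlabeled pyramids by size.
\end{theorem}

\begin{proof}
For $x$ in the region, $x_i-f_i$ increases along arrows, so the orientation
is acyclic. If $i$ is a source, no inequality $x_i-x_j\ge d$ is tight at
$f$, and minimality gives $f_i=0$.

Conversely, given a labeled pyramid with positions $f$, choose
$\varepsilon\in(0,1)^n$ increasing along arrows. The sign of $x_i-x_j-d$ at
$x=f+\varepsilon$ is that of $f_i-f_j-d$ if this integer is nonzero, and is
given by an arrow otherwise. So $f+\varepsilon$ lies in a region which
depends only on the pyramid and has $f$ in its closure. Adding the
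inequalities along a directed path from the source to $i$ shows that
$x_i\ge f_i$ at every point $x\ge0$ of this closure. Thus $f$ is the least
point, and the two constructions are inverse to each other. Finally, pieces
with the same position are totally ordered, so a pyramid has $n!$ distinct
labelings.
\end{proof}

Let $Z_G(w)$ be the generating polynomial of the independent sets of a
finite graph $G$. We write $Z_M$ when $G$ is $G_v$ reduced modulo $M$.

\begin{corollary}\label{gas}
As $M\to\infty$, $M^{-1}\log Z_M(-z)\to-\log R_v(z)$ coefficientwise.
\end{corollary}

\begin{proof}
By \cite{Vi}, $Z_{G-j}(-z)/Z_G(-z)$ counts the heaps over $G$ all of whose
sources have position $j$. Delete the vertices $0,1,\dots,M-1$ in turn. This
writes $1/Z_M(-z)$ as a product of $M$ such ratios. For fixed $n$ their
coefficients up to $z^n$ are bounded, and by Theorem \ref{bij} all but a
bounded number of them agree with $R_v$ up to $z^n$.
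\end{proof}

We now let $a$ vary. Put $\tilde z=z/(1-z)$.

\begin{proposition}\label{sum}
For irrational $a$ the number $r_n=t_n(a)$ does not depend on $a$. Let
$R=\sum_{n\ge0} r_nz^n$ and $F_v=R-R_v$. Then $F_v=O(z^N)$ and
\begin{equation}\label{wall}
\sum_{n\ge0}t_nz^n=R(z)+\sum_vF_v(z).
\end{equation}
As power series in $\tilde z$, and hence also in $z$, the coefficients of
$F_v$ are nonnegative and at most those of $R$.
\end{proposition}

\begin{proof}
Regard the hyperplanes as labeled edges on $\{1,\dots,n\}$. By the theorems
of Whitney and Zaslavsky (see \cite{PS}), the number of regions depends only
on which cycles have label sum zero. A label sum has the form
$ka+l(1-a)$, and each edge changes $k-l$ by at most one. For irrational $a$
it vanishes only if $k=l=0$. For $a=p/N$ it vanishes if and only if $(k,l)$
is a multiple of $(q,-p)$, and a nonzero multiple needs at least $N$ edges.
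This proves the first assertion and $F_v=O(z^N)$.

The pairs $(x,a)$ which realize a tableau $T$ form the interior of a
rational polyhedron. So the values of $a$ form an open interval $I_T$ with
rational endpoints. There are $r_n$ tableaux for which $I_T$ has left
endpoint $0$. Comparing $a=p/N$ with a slightly larger irrational number, we
see that $F_v$ counts those with left endpoint $p/N$. This gives
(\ref{wall}).

Call two adjacent columns \textit{twins} if their entries are consecutive
integers in every row. Splitting a column into twins, by replacing $x_i$
with several nearby values, does not change $I_T$. Every realizable tableau
arises in this way from a unique one without twins. Hence in the variable
$\tilde z$ the series $R$ and $F_v$ count tableaux without twins. Those of a
given size counted by $F_v$ are all realized at one irrational $a$.
\end{proof}

\noindent\textbf{Example.} We have $r_3=23$, while $t_3(1/2)=12$ and
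$t_3(1/3)=t_3(2/3)=22$ are Fuss--Catalan numbers. Thus $t_3=23+11+1+1=36$.

\section{The functional equation}

For $\re b>0$ and $d\in\{5,6\}$ put $\kappa_d=e^{-2\pi b/d}$ and
\[ \theta_d(s)=\sin\frac{\pi s}{d}\,\prod_{k\ge1}
\Bigl(1-2\kappa_d^k\cos\frac{2\pi s}{d}+\kappa_d^{2k}\Bigr). \]
This function is odd and $\theta_d(s+d)=-\theta_d(s)$. For $b>0$ and
$\mu=e^{-2\pi/b}$, Jacobi's imaginary transformation reads
\begin{equation}\label{jac}
\theta_d(s)=c_d(b)\,\mu^{(s-d/2)^2/2d}
\prod_{k\ge0}(1-\mu^{dk+s})(1-\mu^{dk+d-s}).
\end{equation}
Write $\theta=\theta_5$, $\Theta=\theta_6$, $A=\theta(1)=\theta(4)$ and
$B=\theta(2)=\theta(3)$. From now on $z$ and $b$ are related by $z=(A/B)^5$.
By (\ref{jac}), $z$ is the fifth power of the Rogers--Ramanujan continued
fraction at $\mu$. Ramanujan's formula \cite[Ch.\ 14]{AB}
\[ \frac{d\log z}{d\log\mu}=\prod_{k\ge1}\frac{(1-\mu^k)^5}{1-\mu^{5k}} \]
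shows that $b\mapsto z$ is an analytic diffeomorphism from $(0,\infty)$ onto
$(0,z_c)$, where $z_c=\varphi^{-5}$. Near $z_c$ the definition of $\theta$
gives
\begin{equation}\label{delta}
\delta:=1-z/z_c=5\sqrt5\,\kappa_5+O(\kappa_5^2),
\end{equation}
a holomorphic function of $\kappa_5$. Define
\[ h(s)=-\frac{\Theta(s-1)\Theta(s-2)}{\Theta(s+1)\Theta(s+2)},\qquad
E(s)=-\frac{B\,\theta(s+1)^2\,h(s)}{A\,\theta(s-1)\,\theta(s-2)}. \]
We have $h(s+1)h(s-1)=h(s)=h(3-s)$, $h(1)=0$, $E(0)=1$ and
\begin{equation}\label{Rstar}
R_*:=E(1)=\frac{B^3\,\Theta'(0)\,\Theta(1)}
{A^2\,\theta'(0)\,\Theta(2)\,\Theta(3)}.
\end{equation}
Substituting (\ref{jac}) shows that $h$ and $E$ have period $ib$. In $E$ the
powers of $\mu$ in front cancel, and so do the factors $1-\mu^{s-1}$ and
$1-\mu^{s-2}$. Therefore, as $b\to0$, we have $E\to1$ uniformly on
$0\le\re s\le3$. Similarly $h\to0$ uniformly on $1\le\re s\le2$. Put
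\[ \eta(s)=h(s)^p\,h(s+1)^q. \]

\begin{theorem}\label{feq}
Fix $v$. For small $b>0$ there is a function $D$ of period $ib$, holomorphic
on $0\le\re s\le2$ and tending uniformly to $1$ there as $b\to0$, such that
\[ D(s+1)D(s-1)=D(s)+\eta(s)\quad\text{for }\re s=1,\qquad
D(0)=(R_*/R_v(z))^q. \]
\end{theorem}

\begin{proof}
Let $\gamma^2=-AB$ and $[k]=\theta(s+k)$, so that $[k+5]=-[k]$. Consider a
square whose corners are empty or occupied. Its weight $W_s$ is zero if two
adjacent corners are occupied. Otherwise it is given in terms of the
occupied corners by
\[ \begin{array}{c|c|c|c|c}
\text{none}&\text{SW or NE}&\text{SE or NW}&\text{SW and NE}&\text{SE and NW}\\
\hline
[1]/A&[2]/B&[0]/\gamma&[3]/B&[4]/A
\end{array} \]
Take a cyclic row of $N$ squares, with weights $W_{s+\epsilon_j}$, where
$\epsilon_j=0$ for $p$ of the squares and $\epsilon_j=1$ for the other $q$.
Let $V(s)$ be the matrix whose rows and columns are indexed by the
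independent sets of the $N$-cycle, placed on the bottom and the top of the
row, and whose entries are the products of the $N$ weights.

The $W_s$ are the weights of the solid-on-solid model of \cite{ABF,FB} with
four heights and crossing parameter $3\pi/5$, at spectral parameter
$\pi s/5$, with heights $1$ and $4$ read as occupied. They satisfy the
star--triangle relation. Consequently the matrices $V(s)$ commute with one
another.

\smallskip
\textit{The product of two rows.} With
$\Pi(s)=\prod_j\theta(s+\epsilon_j)/B$, we claim that
\begin{equation}\label{inv}
V(s)V(s+3)=\Pi(s+2)\Pi(s+3)\,I+\Pi(s)V(s-6).
\end{equation}
We shall use the identity
\begin{equation}\label{three}
\frac{[1][4]}{A^2}+\frac{[0]^2}{AB}=\frac{[2][3]}{B^2}.
\end{equation}
Its three terms lie in a two-dimensional space of theta functions, so it
follows by checking $s=0$ and $s=1$.

Place a square $W_{s+3}$ above a square $W_s$. Each vertical side, read
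upwards, is in one of the states $000,010,101,100,001$. The weights, with
rows indexed by the left side, form the matrix
\[ \renewcommand{\arraystretch}{1.5}
\begin{pmatrix}
\frac{[1][4]}{A^2}&\frac{[2][3]}{B\gamma}&-\frac{[0]^2}{B\gamma}&
\frac{[0][4]}{A\gamma}&-\frac{[0][1]}{AB}\\
-\frac{[0]^2}{B\gamma}&0&-\frac{[1][4]}{AB}&-\frac{[0][4]}{AB}&
-\frac{[0][1]}{B\gamma}\\
\frac{[2][3]}{B\gamma}&-\frac{[2][3]}{AB}&0&0&0\\
\frac{[2][4]}{AB}&\frac{[3]^2}{B\gamma}&0&0&-\frac{[0][2]}{B^2}\\
\frac{[1][3]}{A\gamma}&-\frac{[2]^2}{AB}&0&-\frac{[0][3]}{AB}&0
\end{pmatrix}. \]
Grade the states by their bottom and top entries. An entry of $V(s)V(s+3)$
is the trace of a product of graded blocks of such matrices. Let
$\omega=B/\gamma$. By (\ref{three}), the row vectors
$e_{000}+\omega e_{010}$ and $\omega^{-1}e_{101}$ span an invariant
subspace, on which the matrix is
$[2][3]B^{-2}\bigl(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\bigr)$. This
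subspace is graded and independent of $s$, and it contributes the first term
of (\ref{inv}). On the quotient use the basis $e_{010}$, $\omega e_{100}$,
$\omega e_{001}$, with (bottom, top) equal to $00$, $10$, $01$. By
(\ref{three}) at $s+2$ and $s+3$, the matrix there is $([0]/B)\,W_{s-6}$.
This gives the second term.

\smallskip
\textit{The value $s=0$.} Label the corners by integers, adding $q$ for each
step upwards, and adding $q$ or $-p$ for a step to the right according as
$\epsilon_j$ is $0$ or $1$. A square $W_0$ has weight $1$ if its SE and NW
corners agree and $0$ if not, and these corners have the same label. A
square $W_1$ has corners $m$, $m-p$, $m+q$, $m+q-p$, and it forbids
occupation of both $m-p$ and $m+q$. Otherwise its weight is $B/A$, times
$A/B$ for each occupied SW or NE corner, times $A^2/B\gamma$ for each
occupied SE or NW corner.

In a cyclic stack of $k$ rows, the corners identified by the squares $W_0$
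form $qk$ classes, each containing the SW corner of one square $W_1$. Since
$\gcd(p,q)=1$, their labels are the distinct residues modulo $qk$. An
occupied class receives the weight $(A/B)^2(A^2/B\gamma)^2=-z$. Hence
$\hat V=(A/B)^qV(0)$ satisfies
\[ \operatorname{tr}\hat V^k=Z_{qk}(-z). \]
The characteristic polynomial of $\hat V$ is thus polynomial in $z$. At
$z=0$ it has the simple root $1$ and all other roots are $0$. So for small
complex $z$ there is a simple dominant root, and
$k^{-1}\log Z_{qk}(-z)$ tends uniformly to its logarithm. By Corollary
\ref{gas} this root is $R_v(z)^{-q}$.

Its eigenvector $\psi$ is an eigenvector of every $V(s)$, with eigenvalue
$\Lambda(s)$, say. As $b\to0$ the matrix $\hat V$ converges, and its limit
fixes the basis vector of the empty set. So we may take $\psi_\emptyset=1$
with $\psi$ bounded, and
$\Lambda(s)=\sum_\sigma V(s)_{\emptyset,\sigma}\psi_\sigma$. By (\ref{jac}),
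each element of $\sigma$ multiplies $V(s)_{\emptyset,\emptyset}$ by a
function of period $ib$, which on $0\le\re s\le2$ is holomorphic and of size
\[ O\bigl(|\mu^{(s+\epsilon_j)/5}\,\mu^{1/2-(s+\epsilon_{j+1})/5}|\bigr)
=O(\mu^{3/10}). \]
It follows that
\[ D(s):=\frac{\Lambda(s)}{V(s)_{\emptyset,\emptyset}}\,E(s)^pE(s+1)^q \]
is periodic, holomorphic and tends to $1$ as required. Also
$D(0)=R_v^{-q}R_*^q$.

Finally, $D=\eta Y$, where
$Y(s)=(-1)^N\Lambda(s)\Pi(s+1)/(\Pi(s+3)\Pi(s+4))$. Both $\Lambda$ and $\Pi$
are multiplied by $(-1)^N$ under $s\mapsto s+5$. So $Y$ has period $5$, and
(\ref{inv}) becomes $Y(s+1)Y(s-1)=1+Y(s)$. Multiply this by
$\eta(s+1)\eta(s-1)=\eta(s)$.
\end{proof}

We convert this to an integral equation. The function
\[ K(y)=\frac{\sinh(2\pi y/3)}{\sqrt3\,\sinh\pi y}\qquad\text{satisfies}\qquad
\int_\R K(y)e^{-iky}\,dy=\frac1{2\cosh k-1}. \]
In particular it is positive on $\R$ with integral $1$. Put
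$H(y)=\eta(1+iy)$ and consider the equation
\begin{equation}\label{nlie}
u(y)=\int_{\R b}K(y-y')\log\bigl(1+H(y')e^{-u(y')}\bigr)\,dy'
\end{equation}
for a continuous function $u$ of period $b$ on the line $\R b$. Suppose that
$|H|\le1/100$ and $\int|K|\le2$ on this line. Then the right side is a
contraction of the ball $|u|\le1/2$. We call its fixed point the
\textit{small solution}. It depends holomorphically on $b$, as one sees by
writing $y=tb$ with $t$ real.

\begin{corollary}\label{u0}
Fix $v$. For small $b>0$ the small solution satisfies
$u(0)=N\log(R_*/R_v(z))$.
\end{corollary}

\begin{proof}
The function $u(y)=\log D(1+iy)$ satisfies
$u(y+i)+u(y-i)-u(y)=\log(1+H(y)e^{-u(y)})$. Comparing Fourier coefficients
gives (\ref{nlie}). Exchanging $p$ and $q$ leaves $R_v$ unchanged and
replaces $H(y)$ by $H(-y)$. By uniqueness it replaces $D(s)$ by $D(2-s)$, so
$D(2)=(R_*/R_v)^p$. Since $\eta(1)=0$, we have $D(1)=D(0)D(2)$.
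\end{proof}

\section{Asymptotics}

In this section $c$ and $C$ denote positive absolute constants, which may
change from line to line. Let $|v|=(p^2+pq+q^2)^{1/2}$, so that
$|v|\le N\le2|v|/\sqrt3$.

\smallskip
\textit{Uniform bounds.} The product defining $\Theta$ gives
\[ h(\tfrac32+iy)=G(y):=\prod_{k\in\Z}g(y+kb),\qquad
g(y)=\frac{\cosh(\pi y/3)-\sqrt3/2}{\cosh(\pi y/3)+\sqrt3/2}. \]
Thus $H(y)=G(y+i/2)^pG(y-i/2)^q$. The function $g$ is even, $|g(y)|<1$ for
$|\im y|<3/2$, and
\begin{equation}\label{gasy}
-\log g(y)=2\sqrt3\,e^{-\pi y/3}+O(e^{-2\pi\re y/3})
\quad\text{as }\re y\to+\infty.
\end{equation}
Write $\beta=\re b$ and fix a large constant $\beta_0$. Call $b$
\textit{admissible} if $b>0$, or if $\beta\ge\beta_0$ and $|\im b|\le3/2$.
For such $b$ we have $\int|K|\le2$ and $|K(y)|\le Ce^{-\pi|\re y|/3}$ on
$\R b$.

\begin{lemma}\label{Hb}
If $b$ is admissible and $|t|\le1/2$, then
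$|H(tb)|\le\exp(-cNe^{-\pi|t|\beta/3})$.
\end{lemma}

\begin{proof}
Let $y=tb\pm i/2$, where by symmetry $t\ge0$. Since $|\im y|\le5/4$, we have
$-\log|g(y)|\ge ce^{-\pi t\beta/3}$. If $b$ is real, the other factors of
$G(y)$ have modulus less than $1$. If not, the factor $g(y-b)$ still has
modulus at most $1$ when $t\ge1/3$. All remaining factors have
$|\re(y+kb)|\ge t\beta+\beta/3$. By (\ref{gasy}) they change $\log|G(y)|$ by
$O(e^{-\pi t\beta/3}e^{-\pi\beta/9})$ in total, which is negligible for
large $\beta_0$.
\end{proof}

So the small solution exists for all admissible $b$ with
$Ne^{-\pi\beta/6}\ge C$. For large $N$ this is a connected set containing
$(0,\beta_0]$. We have $|u|\le C\sup|H|$, and for $\beta\ge\beta_0$ equation
(\ref{nlie}) gives
\begin{equation}\label{ubound}
|u(0)|\le C\int_0^{\beta/2}e^{-\pi y/3}\exp(-cNe^{-\pi y/3})\,dy
\le\frac CN\exp(-cNe^{-\pi\beta/6}).
\end{equation}

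The identity $R=R_*$ in the next lemma is Baxter's formula \cite{Ba}.

\begin{lemma}\label{bulk}
The series $R$ converges for $|\tilde z|<\tilde z_c:=z_c/(1-z_c)$, and
$R=R_*$ for $b>0$. Moreover
\[ r_n=O(n^{-11/6}z_c^{-n}),\qquad
R(z_c)=\frac{5^{5/4}\varphi^{5/2}}{12\sqrt3}. \]
\end{lemma}

\begin{proof}
Since $t_n\le27^n$, the series $R$ and $R_v$ converge for $|z|<1/27$. For
large $N$, Corollary \ref{u0} therefore extends analytically to
$0<z<1/27$. Letting $N\to\infty$ gives $R=R_*$ there. So $R$ continues
analytically along $(0,z_c)$. By Pringsheim's theorem it converges for
$|\tilde z|<\tilde z_c$. This domain is a disc which contains every
$z\ne z_c$ with $|z|\le z_c$.

By (\ref{Rstar}), $R_*$ is holomorphic in $(\kappa_5,\kappa_6)$ near the
origin, and $\kappa_6=\kappa_5^{5/6}$. By (\ref{delta}), $R$ extends to a
slit neighborhood of $z_c$, where $R=R(z_c)+O(|\delta|^{5/6})$. The transfer
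theorem \cite[Thm.\ VI.3]{FS} gives the bound on $r_n$. Setting
$\kappa_5=\kappa_6=0$ in (\ref{Rstar}) gives
$R(z_c)=5\sin^3(2\pi/5)/(6\sqrt3\sin^2(\pi/5))$, which is the stated value.
\end{proof}

\begin{proposition}\label{unif}
For large $N$ and $|z|<z_c$,
\[ |F_v(z)|\le CN^{-2}\exp(-cN|\delta|^{5/12}). \]
\end{proposition}

\begin{proof}
Fix a small $\delta_0>0$ and a large $C_0$. If $|\delta|\ge\delta_0$, then
$|\tilde z|/\tilde z_c$ is bounded away from $1$. Proposition \ref{sum} and
Lemma \ref{bulk} then give $|F_v(z)|\le Ce^{-cN}$.

Suppose that $(C_0/N)^{12/5}\le|\delta|\le\delta_0$. Since
$|\arg\delta|<\pi/2$, equation (\ref{delta}) determines an admissible $b$
for which $e^{-\pi\beta/6}$ is comparable to $|\delta|^{5/12}$. The set of
these $z$ is connected, so Corollary \ref{u0} and Lemma \ref{bulk} give, by
analytic continuation,
\begin{equation}\label{Fu}
F_v(z)=R(z)\bigl(1-e^{-u(0)/N}\bigr).
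\end{equation}
Now apply (\ref{ubound}).

For smaller $|\delta|$ it suffices to show that $F_v(z_c)\le CN^{-2}$. Let
$\delta_1=(C_0/N)^{12/5}$. The terms of $F_v(z_c)$ of degree at most
$1/\delta_1$ sum to at most $CF_v(z_c(1-\delta_1))\le CN^{-2}$. The others
sum to at most $C\sum_{n>1/\delta_1}n^{-11/6}\le CN^{-2}$.
\end{proof}

\textit{The scaling limit.} Let $k(\xi)=(3/\pi)K(3\xi/\pi)$, a probability
density on $\R$. For $\ell>0$ consider the equation of \cite{Zam},
\begin{equation}\label{tba}
U=k*L,\qquad L(\xi)=\log\bigl(1+e^{-\ell\cosh\xi-U(\xi)}\bigr).
\end{equation}
We shall twice use the following remark, which is proved by iteration.

\begin{itemize}
\item[$(*)$] Let $w_j$ and $\varepsilon_j$ be uniformly bounded nonnegative
functions with $w_j\le k*(w_j/2+\varepsilon_j)$. If $\varepsilon_j\to0$
pointwise, then $w_j\to0$ pointwise.
\end{itemize}

\begin{lemma}\label{dilog}
Equation (\ref{tba}) has a unique bounded solution $U\ge0$, which is even.
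The function $J(\ell)=\ell\int_\R L(\xi)\cosh\xi\,d\xi$ is real analytic on
$(0,\infty)$, and $J(\ell)\to2\pi^2/15$ as $\ell\to0$.
\end{lemma}

\begin{proof}
The function $\log(1+e^{-w})$ has Lipschitz constant $1/2$ on $w\ge0$. So
(\ref{tba}) is a contraction, and the implicit function theorem gives
analyticity. For $\ell=0$ the solution is the constant $\log\varphi$. By
$(*)$, $U$ and $L$ tend pointwise to $\log\varphi$ as $\ell\to0$. Hence
$U'=k'*L$ and $L'$ tend to $0$ pointwise, and they are uniformly bounded.

The limit is found by the dilogarithm argument of \cite{Zam}. Put
$w=\ell\cosh\xi+U$ and let $\mathcal L$ be the Rogers dilogarithm. The
derivative of $2\mathcal L(1/(1+e^w))$ with respect to $\xi$ is $wL'-w'L$.
Integrating over $\xi>0$, and then by parts, we get
\[ 2\mathcal L\Bigl(\frac1{1+e^{w(0)}}\Bigr)
=2\ell\int_0^\infty L\sinh\xi\,d\xi+\ell L(0)+\int_0^\infty(U'L-UL')\,d\xi. \]
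The last term is the integral of
$k(\xi-\xi')\bigl(L'(\xi')L(\xi)-L(\xi')L'(\xi)\bigr)$ over $\xi>0$,
$\xi'\in\R$. The part with $\xi'>0$ vanishes by antisymmetry, and the rest
tends to $0$ by dominated convergence. The first term on the right is
$J(\ell)+O(\ell)$. The left side tends to
$2\mathcal L(\varphi^{-2})=2\pi^2/15$, by Landen's evaluation.
\end{proof}

For $\re\zeta>0$ define
\[ \Phi_v(\zeta)=|v|^2F_v\bigl(z_c\exp(-\zeta|v|^{-12/5})\bigr). \]

\begin{proposition}\label{scal}
As $N\to\infty$, $\Phi_v$ converges locally uniformly to a holomorphic
function $\Phi$. Moreover $\Phi(\zeta)\to\sqrt3\,\pi R(z_c)/30$ as
$\zeta\to0$ through positive values.
\end{proposition}

\begin{proof}
Put $\ell=4\sqrt3\,(\zeta/5\sqrt5)^{5/12}$. We shall prove that
\begin{equation}\label{lim}
\Phi_v(\zeta)\to\frac{\sqrt3}{4\pi}R(z_c)J(\ell)
\end{equation}
for each large real $\zeta$. The $\Phi_v$ are uniformly bounded by
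Proposition \ref{unif}, so Vitali's theorem then gives convergence on the
half-plane. By analyticity (\ref{lim}) holds for all $\zeta>0$, and Lemma
\ref{dilog} gives the last assertion.

Fix a large real $\zeta$. Then $b$ is real, and
$4\sqrt3\,|v|e^{-\pi b/6}\to\ell$ by (\ref{delta}). Write
$pe^{i\pi/6}+qe^{-i\pi/6}=|v|e^{i\alpha}$, so that $|\alpha|\le\pi/6$ and
$N=2|v|\cos\alpha/\sqrt3$. Passing to a subsequence, we may assume that
$\alpha$ converges, and we denote its limit by $\alpha$ as well. Substitute
$y=b/2+3\xi/\pi$. Applying (\ref{gasy}) to the factors of $G$ gives
\[ H(y)\to e^{-\ell\cosh(\xi+i\alpha)}\qquad\text{for fixed }\xi. \]

Since $\ell$ is large, (\ref{tba}) is also a contraction on the functions of
modulus at most $1/2$ which are holomorphic in $|\im\xi|<\pi/4$. So $U$ and
$L$ extend to this strip, and $U(\xi+i\alpha)$ solves (\ref{tba}) with
$\cosh(\xi+i\alpha)$ in place of $\cosh\xi$. By $(*)$ we get
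$u(y)\to U(\xi+i\alpha)$ pointwise. By periodicity,
\[ u(0)=\int_0^b\bigl(K(y)+K(b-y)\bigr)\log\bigl(1+H(y)e^{-u(y)}\bigr)\,dy
+O(e^{-\pi b/3}). \]
Here $e^{\pi b/6}(K(y)+K(b-y))$ tends to $(2/\sqrt3)\cosh\xi$ and is at most
$Ce^{|\xi|}$, while $|H(y)|\le\exp(-c\ell e^{|\xi|})$ by Lemma \ref{Hb}.
Therefore
\[ e^{\pi b/6}u(0)\to\frac{2\sqrt3}{\pi}\int_\R L(\xi+i\alpha)\cosh\xi\,d\xi
=\frac{2\sqrt3}{\pi}\,\frac{J(\ell)}{\ell}\cos\alpha, \]
where we shifted the contour and used that $L$ is even. It follows that
$|v|^2u(0)/N\to\sqrt3\,J(\ell)/4\pi$, whatever the value of $\alpha$. Now
(\ref{Fu}) gives (\ref{lim}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f_{v,n}$ be $z_c^n$ times the coefficient of $z^n$ in $F_v$, and put
$\lambda=n|v|^{-12/5}$. For large $N$, Cauchy's formula on the circle
$|z|=z_ce^{-1/n}$ reads
\[ |v|^{22/5}f_{v,n}=\frac1{2\pi}\int_{|\tau|\le\pi|v|^{12/5}}
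\Phi_v(1/\lambda+i\tau)\,e^{1+i\lambda\tau}\,d\tau. \]
By Proposition \ref{unif} the integrand is at most
$C\exp(-c|1/\lambda+i\tau|^{5/12})$ in modulus. Together with
$f_{v,n}\le r_nz_c^n$, this gives
\begin{equation}\label{dom}
0\le|v|^{22/5}f_{v,n}\le
C\min\bigl(\lambda^{-11/6},\ \exp(-c\lambda^{-5/12})\bigr).
\end{equation}
By Proposition \ref{scal} and dominated convergence there is a continuous
function $\Psi$ such that $|v|^{22/5}f_{v,n}-\Psi(\lambda)\to0$ as
$N\to\infty$, uniformly for $\lambda$ in compact subsets of $(0,\infty)$.
The series for $\Phi_v(\zeta)$ is a Riemann sum, dominated by (\ref{dom}).
So $\Phi(\zeta)=\int_0^\infty\Psi(\lambda)e^{-\zeta\lambda}\,d\lambda$ for
$\zeta>0$, and
\begin{equation}\label{mass}
\int_0^\infty\Psi(\lambda)\,d\lambda=\frac{\sqrt3\,\pi}{30}R(z_c).
\end{equation}

We now sum over $v$. Put $\rho=|v|n^{-5/12}=\lambda^{-5/12}$. As
$n\to\infty$,
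\[ n^{11/6}f_{v,n}=\rho^{-22/5}\Psi(\rho^{-12/5})+o(1), \]
uniformly for $\rho$ in compact subsets of $(0,\infty)$. By (\ref{dom}) the
left side is at most $Ce^{-c\rho}$. The term $R$ in (\ref{wall}) and the
finitely many $v$ with small $N$ contribute $O(n^{-11/6})$ to $t_nz_c^n$.

The sector $p,q>0$, $|v|\le X$ has area $\pi X^2/3\sqrt3$, and coprime pairs
have density $6/\pi^2$. So the sector contains $(2+o(1))X^2/\sqrt3\,\pi$ of
the pairs $v$. Hence
\[ n\,t_nz_c^n\ \to\ \frac4{\sqrt3\,\pi}\int_0^\infty
\rho^{-17/5}\Psi(\rho^{-12/5})\,d\rho
=\frac5{3\sqrt3\,\pi}\int_0^\infty\Psi(\lambda)\,d\lambda. \]
By (\ref{mass}) this limit is $R(z_c)/18$, and Lemma \ref{bulk} gives the
constant in the theorem.
\end{proof}

\section{Remarks and open problems}

1. The constant in Theorem \ref{main} is $0.06655\ldots$, while
$n\,t_n\varphi^{-5n}$ equals $0.0780$, $0.0770$, $0.0760$, $0.0752$ for
$n=4,5,6,7$. Our proof gives no rate of convergence, since it passes through
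Vitali's theorem. What is the second term of the asymptotic expansion?

\smallskip
2. A fixed vector $y$ realizes only $O(n^{-11/6}\varphi^{5n})$ tableaux.
The proof shows where the missing factor $n^{5/6}$ comes from. For most
realizable $T$, the left endpoint of $I_T$ is a fraction whose denominator
has order $n^{5/12}$, and there are of the order of $n^{5/6}$ such
fractions.

\smallskip
3. Theorem \ref{bij} holds, with the same proof, for every integer vector
$y$ of any length $m$, with $\Delta$ the set of differences $y_k-y_l$. For
generic $y$ the corresponding gas lives on the root lattice of type
$A_{m-1}$. We know no analogue of Theorem \ref{feq} for $m\ge4$, and an
asymptotic formula for $t(4,n)$ remains to be found.

\smallskip
4. The growth rate of $t_n$ is algebraic and the exponent of $n$ is an
integer, so Theorem \ref{main} does not exclude a linear recurrence with
polynomial coefficients. We expect that there is none.

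\begin{thebibliography}{99}

\bibitem{ABF}
\textsc{G.~E.~Andrews, R.~J.~Baxter and P.~J.~Forrester},
Eight-vertex SOS model and generalized Rogers--Ramanujan-type identities,
\textit{J.\ Stat.\ Phys.} {\bf 35} (1984), 193--266.

\bibitem{AB}
\textsc{G.~E.~Andrews and B.~C.~Berndt},
\textit{Ramanujan's Lost Notebook, Part I}, Springer, New York, 2005.

\bibitem{Ar}
\textsc{I.~Araujo, A.~E.~Black, A.~Burcroff, Y.~Gao, R.~A.~Krueger and
A.~McDonough}, Realizable standard Young tableaux, arXiv:2302.09194.

\bibitem{AL}
\textsc{C.~A.~Athanasiadis and S.~Linusson},
A simple bijection for the regions of the Shi arrangement of hyperplanes,
\textit{Discrete Math.} {\bf 204} (1999), 27--39.

\bibitem{Ba}
\textsc{R.~J.~Baxter}, Hard hexagons: exact solution,
\textit{J.\ Phys.\ A} {\bf 13} (1980), L61--L70.

\bibitem{BP}
\textsc{R.~J.~Baxter and P.~A.~Pearce},
Hard hexagons: interfacial tension and correlation length,
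\textit{J.\ Phys.\ A} {\bf 15} (1982), 897--910.

\bibitem{Be}
\textsc{O.~Bernardi}, Deformations of the braid arrangement and trees,
\textit{Adv.\ Math.} {\bf 335} (2018), 466--518.

\bibitem{DV}
\textsc{C.~Destri and H.~J.~de Vega},
Light-cone lattice approach to fermionic theories in 2D,
\textit{Nuclear Phys.\ B} {\bf 290} (1987), 363--391.

\bibitem{Fl}
\textsc{P.~Flajolet}, Analytic models and ambiguity of context-free
languages, \textit{Theoret.\ Comput.\ Sci.} {\bf 49} (1987), 283--309.

\bibitem{FS}
\textsc{P.~Flajolet and R.~Sedgewick}, \textit{Analytic Combinatorics},
Cambridge University Press, 2009.

\bibitem{FB}
\textsc{P.~J.~Forrester and R.~J.~Baxter},
Further exact solutions of the eight-vertex SOS model and generalizations of
the Rogers--Ramanujan identities,
\textit{J.\ Stat.\ Phys.} {\bf 38} (1985), 435--472.

\bibitem{Fr}
\textsc{M.~L.~Fredman}, How good is the information theory bound in
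sorting?, \textit{Theoret.\ Comput.\ Sci.} {\bf 1} (1976), 355--361.

\bibitem{Jo}
\textsc{G.~S.~Joyce}, On the hard-hexagon model and the theory of modular
functions, \textit{Philos.\ Trans.\ Roy.\ Soc.\ London A} {\bf 325} (1988),
643--702.

\bibitem{KP}
\textsc{A.~Kl\"umper and P.~A.~Pearce},
Analytic calculation of scaling dimensions: tricritical hard squares and
critical hard hexagons, \textit{J.\ Stat.\ Phys.} {\bf 64} (1991), 13--76.

\bibitem{Kl}
\textsc{A.~Klyachko}, Quantum marginal problem and representations of the
symmetric group, arXiv:quant-ph/0409113.

\bibitem{MV}
\textsc{C.~Mallows and R.~J.~Vanderbei},
Which Young tableaux can represent an outer sum?,
\textit{J.\ Integer Seq.} {\bf 18} (2015), Article 15.9.1.

\bibitem{PS}
\textsc{A.~Postnikov and R.~P.~Stanley},
Deformations of Coxeter hyperplane arrangements,
\textit{J.\ Combin.\ Theory Ser.\ A} {\bf 91} (2000), 544--597.

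\bibitem{Vi}
\textsc{G.~X.~Viennot}, Heaps of pieces, I: basic definitions and
combinatorial lemmas, in \textit{Combinatoire \'enum\'erative}, Lecture
Notes in Math.\ 1234, Springer, Berlin, 1986, pp.\ 321--350.

\bibitem{Zam}
\textsc{Al.~B.~Zamolodchikov},
Thermodynamic Bethe ansatz in relativistic models: scaling 3-state Potts and
Lee--Yang models, \textit{Nuclear Phys.\ B} {\bf 342} (1990), 695--720.

\end{thebibliography}
\end{document}
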